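\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\Af}{\mathbb A_f}\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}\newcommand{\MM}{\mathbb M}\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}\newcommand{\LL}{\mathcal L}\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathbf W}\newcommand{\Up}{\mathrm U_p}
\newcommand{\AJ}{\operatorname{AJ}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title{Counting the relations among Heegner cycles\\ on families of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

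\begin{document}
\maketitle

\begin{abstract}
We bound the number of relations among Heegner cycles, on the universal abelian
surface over a Shimura curve and on its fibre powers, which do not come from modular
forms of half-integral weight. For a fixed curve this number is bounded independently
of the power. In a tower of Eichler levels $p^n$ it is $O(p^{n/2})$. It is zero for
modular curves whose level is a power of $2$, $3$, $5$ or $7$.
\end{abstract}

\section{Introduction}

According to Beilinson and Bloch, the homologically trivial cycles of codimension $c$
on a smooth projective variety over a number field form a group of rank
$\ord_{s=c}L(H^{2c-1},s)$. An infinite family of explicit cycles must then satisfy
many relations. If it is to account for the zeros forced by functional equations, it
must not satisfy too many. This paper is about the second requirement.

The varieties are the universal abelian surface $\W_1$ over a modular or Shimura curve
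and its $r$-fold fibre powers $\W_r$. The cycles are the Heegner cycles, which are sums
of the CM cycles of Schoen \cite{Sc} and Besser \cite{Be}. Sreekantan \cite{Sr} used
higher Chow groups to write down an infinite family of relations among them on $\W_1$.
By analogy with \cite{GKZ,Bo} one expects many more, coming from forms of weight
$r+\frac32$. We ask what the full space of relations is.

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D_0\ge1$, let
$G=B^\times/\Q^\times$, let $U\subset G(\Af)$ be any compact open subgroup, and let
$r\ge1$. Let $S_r(U)$ be the space of cusp forms of weight $2r+2$ and level $U$, and
$S_r^-(U)$ the span of the eigenforms with root number $-1$. Let $\mathcal Z(U)$ be the
space of formal complex combinations of Heegner cycles of level $U$. Fourier
coefficients of weight $r+\frac32$ define a surjection
$$\beta:\mathcal Z(U)\longrightarrow S_r^-(U)$$
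(Section 2.3). We call the elements of its kernel {\bf modular relations}. Fix a prime
$p\nmid D_0$, and let $R_r(U)\subset\mathcal Z(U)$ be the kernel of the $p$-adic
Abel--Jacobi map. It contains every relation of rational or algebraic equivalence.

\begin{thm}\label{main}
Every modular relation lies in $R_r(U)$, and $e_r(U)=\dim R_r(U)/\ker\beta$ has the
following properties.
\begin{enumerate}
\item[(i)] For fixed $U$ and $p$, the number $e_r(U)$ is bounded independently of $r$.
\item[(ii)] Fix $U^p\subset G(\Af^p)$. There is a constant $C$ such that for all $r$
and $n$
$$e_r(U^pU_0(p^n))\le C\,r\,p^{n/2},\qquad e_r(U^p\G_n)\le C\,r\,p^{2n},$$
where $U_0(p^n)$ and $\G_n$ are the Eichler and the principal subgroup of level $p^n$.
\item[(iii)] If $D_0=1$, $p\le7$ and $U$ contains a principal congruence subgroup of
$p$-power level, then $e_r(U)=0$ for every $r$.
\end{enumerate}
\end{thm}

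For comparison, $\dim S_r(U)$ has order $r$ in (i), and order $rp^n$ and $rp^{3n}$ in
(ii). The Heegner cycles are defined over $\Q$, and by the theorem they span a space of
dimension at least $\dim S_r^-(U)-e_r(U)$ in the Chow group, and even in the Griffiths
group. The case $r=1$ is that of the threefolds of \cite{Sr}.

For $X_0(N)$, let $Z_{D,\rho}$ be the classical Heegner cycle of discriminant
$D\equiv\rho^2\bmod 4N$. Du \cite[Theorem 1.2]{Du} has recently shown that the classes
of the $Z_{D,\rho}$ in the Chow group are the coefficients of a vector-valued cusp form
of weight $r+\frac32$, or equivalently of a Jacobi cusp form. Earlier, Zemel \cite{Ze}
had proved modularity in a different quotient of the group of cycles. We use Du's
theorem only for the implication (d)$\Rightarrow$(a) below.

\begin{cor}\label{cor}
Let $N$ be a power of a prime $p\le7$. For a finite sum $z=\sum a_{D,\rho}Z_{D,\rho}$
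the following are equivalent: {\rm(a)} $z$ is rationally equivalent to zero;
{\rm(b)} $z$ is algebraically equivalent to zero; {\rm(c)} its $p$-adic Abel--Jacobi
class is zero; {\rm(d)} $\sum a_{D,\rho}c(D,\rho)=0$ for the coefficients $c(D,\rho)$
of every Jacobi cusp form of weight $r+2$ and index $N$.
\end{cor}

Theorem \ref{main} falls short of a complete answer in two ways. It does not say that
every modular relation is a rational equivalence. Nor does it say that $e_r(U)$ is
always zero, which should fail if some newform of weight at least $4$ has odd analytic
rank at least $3$.

Zhang's height formula \cite{Zh} detects the Heegner cycle of a newform $f$ on a
modular curve when $L'(f,r+1)\ne0$, and analytic methods give this for a positive
proportion of forms. Our strategy is $p$-adic. We detect the cycle by the value at $f$
of an element of a big Hecke algebra, and count the zeros of such elements with an
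Iwasawa algebra. Several ingredients are borrowed. The Abel--Jacobi computation extends
to arbitrary level at $p$ that of Bertolini, Darmon and Prasanna \cite{BDP}; see also
\cite{Br,Ca} and, in weight two, \cite{LZZ}. The bound in the weight aspect rests on a
theorem of Fu \cite{Fu}. Proving nonvanishing by Eisenstein congruences follows Kriz
and Li \cite{Kr}. Jin \cite{Ji} and Xue \cite{Xu} recently used $2$-adic congruences
to prove nonvanishing of central values in level one. Removing primes from the level one
at a time imitates Khare and Wintenberger \cite{KW}.

Section 2 describes the varieties and cycles. Section 3 proves the modular relations
for Abel--Jacobi classes, and Section 4 gives the $p$-adic criterion. Sections 5 and 6
count zeros on modular curves, and Section 7 transfers the count to Shimura curves.
Section 8 proves the main result and treats the example of $X_0(p^n)$.

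\section{Preliminaries}

We fix an isomorphism $\bar\Q_p\simeq\C$. All newforms have trivial character.

\subsection{Shimura curves}

Let $V\subset B$ be the elements of trace zero and $Q$ the reduced norm. Then $V$ has
signature $(1,2)$ and $G=SO(V)$. The Shimura curve $Y_U/\Q$ has complex points
$G(\Q)\backslash\mathfrak H^\pm\times G(\Af)/U$. A Shimura curve $Y'$ for $B^\times$
covering $Y_U$ carries a universal abelian surface $\mathcal A$, and $\W_r$ is
$\mathcal A^r$, smoothly compactified if $D_0=1$. We identify cycles and classes with
their pull-backs to higher level, so we may shrink $U$ when convenient.

The $p$-adic local system $\VV$ attached to $V$ is the orthogonal complement of the
generic N\'eron--Severi group in the relative $H^2(\mathcal A,\Q_p(1))$. Let $\VV_r$ be
the harmonic part of $\operatorname{Sym}^r\VV$. It is cut out of the relative cohomology
of $\mathcal A^r$ by an algebraic projector, and
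\begin{equation}\label{dec}
H^1(Y_{U,\bar\Q},\VV_r(1))\otimes\C=\bigoplus_\pi\pi^U\otimes\rho_\pi\ \oplus\ \mathrm{Eis}.
\end{equation}
Here $\pi$ runs over the finite parts of the cuspidal representations of $G$ of weight
$2r+2$. Each corresponds to a newform $f$, with root number $\epsilon(\pi)$, and
$\rho_\pi$ is the self-dual twist of the Galois representation of $f$. The Eisenstein
part occurs only if $D_0=1$.

\subsection{CM cycles and Heegner cycles}

Let $\lambda\in V$ with $Q(\lambda)=m>0$, and put $K=\Q(\lambda)$. The stabiliser
$T=K^\times/\Q^\times$ of $\lambda$ fixes two points $\tau^\pm\in\mathfrak H^\pm$. In
the fibre over $[\tau^\pm,g]$ the vector $\lambda$ is a Hodge class, hence the class of
a symmetric $\Q$-divisor. The {\bf CM cycle} $z^\pm(g)$ is the $r$-th external power of
this divisor, projected to $\VV_r$. For a $U$-invariant Schwartz function $\varphi$ on
$V(\Af)$, the {\bf Heegner cycle} is, as in \cite{Ku},
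$$Z(m,\varphi)=\sum_{g\in T(\Q)\backslash G(\Af)/U}\varphi(g^{-1}\lambda)\,\bigl(z^+(g)+z^-(g)\bigr).$$
It is defined over $\Q$, and is zero by convention if $V$ does not represent $m$. Put
$\mathcal Z(U)=\bigoplus_{m>0}\mathcal S(V(\Af))^U$. On one geometric component these
cycles are sums of CM cycles of given norm subject to congruence conditions, which is
the kind of cycle used in \cite{Sr}. Restricting to a component does not change the
relations, because Galois permutes the components transitively.

The class of $Z(m,\varphi)$ in continuous \'etale cohomology has a component in
$H^2(Y_U,\VV_r(1))$, namely the sum of the Gysin images of the tensors $\lambda^r$. As
$r\ge1$, this group is $H^1(\Q,H^1(Y_{U,\bar\Q},\VV_r(1)))$. Its cuspidal part is the
target of the Abel--Jacobi map
$$\AJ:\mathcal Z(U)\longrightarrow\bigoplus_\pi\pi^U\otimes H^1(\Q,\rho_\pi).$$
The class of an algebraically trivial cycle comes, over a number field, from a map of
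the Tate module of a Jacobian to $\rho_\pi$. Such a map is zero, since the Hodge--Tate
weights are $\{0,1\}$ and $\{-r,r+1\}$. So these cycles lie in $R_r(U)=\ker\AJ$.

\subsection{Modular relations}

Let $\widetilde S_r$ be the space of cusp forms of weight $r+\frac32$ and all levels.
The group $G(\Af)\times Mp_2(\Af)$ acts on $\mathcal S(V(\Af))$ by the Weil
representation. By Waldspurger's local correspondence and multiplicity formula
\cite{W1}, the space of equivariant maps
$$\mathcal S(V(\Af))\longrightarrow\pi\otimes\widetilde S_r$$
is zero if $\epsilon(\pi)=1$, and is a line $\C\Theta_\pi$ if $\epsilon(\pi)=-1$. In the
second case let $\beta_\pi(Z(m,\varphi))\in\pi$ be the coefficient of $q^m$ in
$\Theta_\pi(\varphi)$. The $\pi$ are irreducible and distinct, so
$\beta=\bigoplus\beta_\pi$ maps $\mathcal Z(U)$ onto
$S_r^-(U)=\bigoplus_{\epsilon(\pi)=-1}\pi^U$.

\subsection{Facts about twists and Heegner points}

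The analytic rank of a newform is the order of its $L$-function at the centre. For $f$
of weight two, $A_f$ is its abelian variety, which is simple over $\Q$.

\begin{enumerate}
\item[(F1)] \cite[Theorem B]{FH} Prescribe quadratic characters at finitely many
places, including $\infty$ and the primes dividing the level of $f$. The twists of $f$
with these local components all have the same root number, and infinitely many have
analytic rank at most one.
\item[(F2)] \cite{GZ,KL} If $f$ has weight two and analytic rank at most one, this rank
is the dimension of $A_f(\Q)\otimes\Q$ over the Hecke field.
\item[(F3)] Suppose Galois acts on $0\ne P\in A_f(\bar\Q)\otimes\Q$ by a character of
order at most two. Then the $p$-adic logarithm $\log_\omega P$ is nonzero for every
nonzero invariant differential $\omega$ over $\bar\Q$.
\end{enumerate}
To see (F3), note that the multiples of $P$ are Zariski dense, as their closure is
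defined over $\Q$. If $\log_\omega P=0$, the $p$-adic analytic subgroup theorem
\cite{FP} would put $P$ in a subgroup whose Lie algebra is killed by $\omega$.

\section{Modularity of the Abel--Jacobi classes}

We combine a theorem of Funke and Millson with the embedding trick of \cite{YZZ1}.

\begin{prop}\label{mod}
The map $\Theta(\varphi)=\sum_{m>0}\AJ(Z(m,\varphi))q^m$ takes values in cusp forms of
weight $r+\frac32$ and is equivariant for $G(\Af)\times Mp_2(\Af)$. Hence there are
classes $y_\pi\in H^1(\Q,\rho_\pi)$ with
$$\AJ(z)=\sum_{\epsilon(\pi)=-1}\beta_\pi(z)\otimes y_\pi .$$
In particular $\ker\beta\subset R_r(U)$, and $e_r(U)$ is the sum of $\dim\pi^U$ over the
$\pi$ with $\epsilon(\pi)=-1$ and $y_\pi=0$.
\end{prop}

\begin{proof}
Let $\mathrm N$ be a positive definite even unimodular lattice of rank $24$. Put
$\tilde V=V\oplus\mathrm N_\Q$ and $\tilde\varphi=\varphi\otimes1_{\hat{\mathrm N}}$, and
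map $Y_U$ to a Shimura variety $\tilde Y/\Q$ of $SO(\tilde V)$ with neat level. The
special divisor of a vector $\lambda$ carries the section $\lambda^r$ of the harmonic
local system $\tilde\VV_r$. Weighting with $\tilde\varphi$ gives classes
$c(m)\in H^2(\tilde Y,\tilde\VV_r(1))$.

Over $\bar\Q$ the system $\tilde\VV_r$ has no $H^0$. It has no $H^1$ either, by
Margulis's vanishing theorem for lattices in higher rank \cite[Chapter IX]{Ma}. So
$H^2(\tilde Y,\tilde\VV_r(1))$ injects into geometric cohomology. There, by
\cite[Theorem 1.1]{FM}, $\sum c(m)q^m$ is the class of a theta series. It is a cusp
form of weight $r+\frac{27}2$ which transforms under $Mp_2(\Z)$ as $\varphi$ does.

Pull back to $Y_U$ and project $\tilde\VV_r$ to $\VV_r$. If $\lambda=\lambda_1+v$ with
$\lambda_1\in V$ and $v\in\mathrm N$, then $\lambda^r$ projects to $\lambda_1^r$. So the
divisors which contain a component of $Y_U$, those with $\lambda_1=0$, contribute
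nothing. The others meet $Y_U$ transversally. Thus $\Theta(\varphi)$ times the theta
series of $\mathrm N$ is modular. Two such theta series differ by a nonzero multiple of
the discriminant $\Delta$, which has no zeros on $\mathfrak H$. So $\Theta(\varphi)$ is
holomorphic and $\Theta$ is $Mp_2(\Z)$-equivariant. It is cuspidal because only $m>0$
occur, for every $\varphi$.

Finally, $Z(m,\varphi)$ depends only on the restriction of $\varphi$ to $Q=m$, and
$Z(a^2m,\varphi(\cdot/a))=a^rZ(m,\varphi)$ for $a\in\Q^\times$. This is equivariance for
the rational Borel subgroup, which together with $SL_2(\Z)$ generates the dense subgroup
$SL_2(\Q)$. Equivariance for $G(\Af)$ is clear. The rest follows from Section 2.3.
\end{proof}

\section{A $p$-adic criterion}

\subsection{Serre--Tate expansions}

In this section $r\ge0$. Let $S$ be a finite set of primes containing those dividing
$pD_0$. Let $K=\Q(\lambda)\subset B$ be imaginary quadratic and split at all
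$\ell\in S$ with $\ell\nmid D_0$. For $\ell\nmid D_0$, identify $B_\ell$ with
$M_2(\Q_\ell)$ so that $\mathcal O_K$ is integral, and diagonal if $\ell\in S$.

Call $\pi$ {\bf admissible} for $K$ if it is unramified outside $S$ and $\pi_\ell$ has a
nonzero $T(\Q_\ell)$-fixed vector for each $\ell\mid D_0$. Let $\phi\in\pi$ be the
product of these vectors and the new vectors at the other primes. The
$T(\Af)$-invariant functionals on $\pi$ form a line, and they do not all vanish on
$\phi$ \cite{W2,GP}. Let $\phi^\flat$ be the $p$-depletion of $\phi$. It is a
combination of $T(\Q_p)$-translates of $\phi$, it is killed by $\Up$, and an invariant
functional takes on it $L(\frac12,\pi_p)^{-1}\ne0$ times its value on $\phi$.

Take a level $U^pU_0(p^n)$, $n\ge2$, which fixes $\phi^\flat$. Let $Y^{\rm ord}$ be the
locus where the reduction is ordinary and the level structure at $p$ is multiplicative,
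with its cusps if $D_0=1$. It has good reduction and does not depend on $n$. After
possibly exchanging the diagonal entries at $p$, the finite set
$\Sigma=\{[\tau^+,g]:g\in T(\Af)\}$ consists of canonical lifts in $Y^{\rm ord}$.

We recall the local theory \cite{Ka,Br,LZZ}. Forms of weight $2j$ are sections of
$\Omega^{\otimes j}$. On a residue disc with Serre--Tate coordinate $t$, the operator
$\theta$ sends $h\,(dt/t)^j$ to $t\frac{dh}{dt}(dt/t)^{j+1}$. On $q$-expansions it is
$q\frac d{dq}$. A bounded $h$ is $\int t^a\,d\mu(a)$ for a measure $\mu$ on $\Z_p$. A
form is killed by $\Up$ exactly when all its measures are supported on $\Z_p^\times$, so
$\theta$ is invertible on such forms. Thus $\theta^{-r-1}\phi^\flat$ is a function. With
$\mu_x$ the measure of $\phi^\flat$ at $x$, put
$$\PP_K(\pi)=\sum_{x\in\Sigma}(\theta^{-r-1}\phi^\flat)(x)=\sum_{x\in\Sigma}\int_{\Z_p^\times}a^{-r-1}d\mu_x(a).$$

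\subsection{Weight two}

\begin{prop}\label{two}
Let $\omega$ be a cusp form of weight two with $\Up\omega=0$, and let $\xi$ be the Hodge
class of degree one. Then $(\theta^{-1}\omega)(x)=\log_\omega(x-\xi)$ on $Y^{\rm ord}$.
If $r=0$, $\pi$ is admissible and $L(f,s)L(f\otimes\chi_K,s)$ has a simple zero at
$s=1$, then $\PP_K(\pi)\neq0$.
\end{prop}

\begin{proof}
A residue disc maps into a translate of the formal group of the N\'eron model of the
Jacobian. So both sides are analytic primitives of $\omega$ on it, and differ by a
constant. Both are killed by $\Up$, which sums over $p$ points of one disc. Hence the
constant is zero. For the second statement, the Gross--Zagier formula
\cite[Theorem 1.2]{YZZ2} says that the map to $A_f$ given by $\phi$ sends
$\sum_{x\in\Sigma}(x-\xi)$ to a point of infinite order in $A_f(K)$. By (F2), Galois acts
on it by $1$ or $\chi_K$. Now use (F3).
\end{proof}

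\subsection{Higher weight}

\begin{prop}\label{crit}
Let $r\ge1$, and let $\pi$ be admissible with $\epsilon(\pi)=-1$. If $\PP_K(\pi)\ne0$
then $y_\pi\neq0$.
\end{prop}

\begin{proof}
{\em Step 1: signs.} For $\psi\in C_c^\infty(T(\Af)\backslash G(\Af))$ put
$Z^\pm(\psi)=\sum\psi(g)z^\pm(g)$. These cycles are defined over $K$, and their sum is a
Heegner cycle. Take $\iota\in G(\Q)$ with $\iota\lambda=-\lambda$. It exchanges
$\tau^\pm$, so $z^-(g)=(-1)^rz^+(\iota g)$. By \cite[Theorem 4]{Pr}, $\iota$ acts on the
$T(\Q_\ell)$-invariant functionals by the local root number times the Hasse invariant of
$B_\ell$. The product over $\ell$ is $(-1)^{r+1}\epsilon(\pi)=(-1)^r$. By Frobenius
reciprocity, the classes of $Z^+(\psi)$ and $Z^-(\psi)$ have the same $\pi$-component.

Suppose $y_\pi=0$. Then the class of the sum of the CM cycles $z_x$, $x\in\Sigma$, has
zero $\pi$-component. We shall deduce $\PP_K(\pi)=0$. We work on $Y'$, with the same
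level at $p$.

{\em Step 2: a primitive.} Let $\mathcal V$ be the de Rham realisation of $\VV_r$, and
view $\phi^\flat$ as a section $\omega$ of $\operatorname{Fil}^r\mathcal V\otimes\Omega^1$.
By Igusa's monodromy theorem, $\mathcal V$ has no horizontal sections on $Y^{\rm ord}$.
The operator $\Up$ is invertible on the overconvergent $H^1(Y^{\rm ord},\mathcal V)$,
because this space has finite dimension and $\Up$ composed with Frobenius is a nonzero
scalar. So $\omega=\nabla\Psi$ with $\Psi$ overconvergent. Since $\Up\Psi$ is
horizontal, it is zero.

On a Serre--Tate disc, $\mathcal V$ has a basis $v_r,\dots,v_{-r}$ which diagonalises
Frobenius, with $v_r=(dt/t)^r$ and $\nabla v_i=v_{i-1}dt/t$. If $\omega=hv_r\,dt/t$,
the conditions $\nabla\Psi=\omega$ and $\Up\Psi=0$ force
$\Psi=\sum_{i=0}^{2r}(-1)^i(\theta^{-i-1}h)v_{r-i}$. At $t=1$ the $v_i$ are eigenvectors
for the complex multiplication, and the class $\lambda^r$ of $z_x$ is a nonzero multiple
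of $v_0$, the same for all $x\in\Sigma$. So it suffices to prove
\begin{equation}\label{goal}
\sum_{x\in\Sigma}\langle z_x,\Psi(x)\rangle=0 .
\end{equation}

{\em Step 3: Frobenius.} Work over a large $p$-adic field with residue field $\F_q$. The
compactification of $Y'$ has a semistable model with smooth components, obtained by
normalising the smooth model of level prime to $p$ and modifying it over the
supersingular points. Let $X_0$ be the tube of the components containing the reduction
of $Y^{\rm ord}$, and $X_v$ ($v\ne0$) the tubes of the others. They overlap in annuli.
Put $H=H^1_{dR}(Y'\setminus\Sigma,\mathcal V)$. By Faltings \cite{Fa} and Coleman and
Iovita \cite{CI}, $H$ is the filtered module of the corresponding \'etale cohomology,
compatibly with the Gysin sequence. Its linear Frobenius $\Phi$ and monodromy
$\mathcal N$ have the following properties \cite{CI}.
\begin{enumerate}
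\item[(a)] Restriction to $X_v$, and the residues at $\Sigma$ and the cusps (with a Tate
twist), commute with $\Phi$. The map $\mathcal N$ factors through the residues on the
annuli.
\item[(b)] Represent a class by forms on the tubes and sections $\eta_e$ on the annuli.
The differences of Coleman primitives of the forms, minus the $\eta_e$, give a class in
the $H^1$ of the dual graph with coefficients in the horizontal sections. This map
commutes with $\Phi$, and its target has weight $0$.
\end{enumerate}

Let $H'\subset H$ consist of the classes which vanish on all $X_v$, $v\neq0$, and have
no residues at the cusps. By (a), it is stable under $\Phi$ and killed by $\mathcal N$.
It contains a class with any given residues at $\Sigma$, since the obstruction to finding
one supported in $X_0$ is dual to the space of horizontal sections on $X_0$, which is
zero. So there is $\zeta'\in H'$ with residues $z_x$ in the generalised eigenspace
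$\Phi=q$.

The Abel--Jacobi class is the extension class given by the Gysin sequence. Its
$\pi$-component vanishes, so there is $\zeta\in\operatorname{Fil}^1H$ with residues $z_x$
which is killed by $\mathcal N$ and $\Phi-q$ modulo the other summands of
$H^1_{dR}(Y',\mathcal V)$. The $\pi$-component of $\zeta-\zeta'$ has weight $2$ and is
killed by $\mathcal N$. It is zero by the weight-monodromy theorem for $\rho_\pi$
\cite{Sa}. Regard $\omega$ as a class in $\operatorname{Fil}^{r+1}$ of the cohomology of
$Y'\setminus\Sigma$ with compact support. It is orthogonal to the other summands, so
$$\zeta'\cup\omega=\zeta\cup\omega\in\operatorname{Fil}^{r+2}H^2_c=0 .$$

{\em Step 4: residues.} The map in (b) kills $\zeta'$, by weights. For $v\ne0$ its
Coleman primitives on $X_v$ are rigid analytic. Subtracting them, we represent $\zeta'$
by zero on these tubes and their overlaps, and by a form $\zeta_0$ on $X_0$ with
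$\zeta_0=\nabla\eta_e$ on the annuli of $X_0$. By the residue theorem on $X_0$,
$$\zeta'\cup\omega=\pm\sum_e\Res_e\langle\eta_e,\omega\rangle
=\mp\sum_e\Res_e\langle\zeta_0,\Psi\rangle=\pm\sum_{x\in\Sigma}\langle z_x,\Psi(x)\rangle .$$
This proves (\ref{goal}).
\end{proof}

\section{Counting zeros of Hecke operators}

\subsection{Iwasawa modules}

Let $\G_0=PGL_2(\Z_p)$, let $\G_n$ be the kernel of reduction modulo $p^n$, and put
$\Lambda_n=\Z_p[[\G_n]]$ and $\Lambda=\Lambda_0$. For $n\ge2$, $\Lambda_n$ is a
Noetherian domain. Let $V_r$ be the space of polynomials of degree at most $2r$ over
$\Q_p$, with the action $(g^{-1}P)(x)=\det(g)^{-r}(cx+d)^{2r}P(gx)$. For a finitely
generated right $\Lambda$-module $\MM$ put
$$d(\MM;r,n)=\dim\MM\otimes_{\Lambda_n}V_r .$$
Call $\MM$ torsion if it is torsion over $\Lambda_2$. Boundedness in $r$ in the next
lemma is due to Fu \cite{Fu}. We include a proof valid for all $p$.

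\begin{lem}\label{iw}
{\rm(a)} If $\MM$ is torsion, then $d(\MM;r,n)\le C(r+1)p^{2n}$ for a constant $C$, and
for each $n$ the number $d(\MM;r,n)$ is bounded in $r$.

{\rm(b)} If $\MM$ is not torsion, then $d(\MM;0,n)\gg p^{3n}$ for large $n$, and
$d(\MM;r,0)\to\infty$ as $r\to\infty$.
\end{lem}

\begin{proof}
(a) We may assume $n\ge2$. Over $\Lambda_2$, $\MM$ is a quotient of a finite sum of
modules $\Lambda_2/\nu\Lambda_2$ with $\nu\ne0$, and as $p$ is inverted we may take
$p\nmid\nu$. The cokernel of $\nu$ on $\F_p[\G_2/\G_n]$ has dimension $O(p^{2n})$ by
Harris's theorem \cite[Theorem 2.1]{BLLS}. The induction of $V_r$ from $\G_n$ to $\G_2$
has a lattice with reduction $\F_p[\G_2/\G_n]^{2r+1}$. This gives the first bound.

For the second we must bound the kernel on $V_r$ of a nonzero measure $\nu$ on $\G_n$.
Replace $g$ by $g^{-1}$. By Taylor's formula, $\nu$ acts as the value at $w=r$ of
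$$\mathcal D_w=\sum_{i\ge0}a_i(x,w)\,\partial_x^i,\qquad
a_i=\int\Bigl(\frac{(cx+d)^2}{\det g}\Bigr)^{w}\frac{(gx-x)^i}{i!}\,d\nu(g).$$
The $a_i$ lie in the Tate algebra $\Z_p\langle x,w\rangle$ and tend to zero. They are not
all zero, because the matrix coefficients of the $V_r$ span a dense space of continuous
functions. Divide by the greatest common divisor in $\Q_p\langle w\rangle$ of all their
coefficients. This affects the kernel for only finitely many $r$, and afterwards
$\mathcal D_w\ne0$ for every $w\in\Z_p$. Let $m(w)$ be the largest $i$ for which the
Gauss norm of $a_i(\cdot,w)$ is maximal. It is locally constant on $\Z_p$, hence bounded.

Fix $r$, put $m=m(r)$, and take coefficients in the completion of $\Q_p(x)$ for the
Gauss norm. Then $a_m^{-1}\mathcal D_r$ is a monic operator of order $m$ and norm $1$,
plus an operator of norm less than $1$. Successive division gives
$\partial_x^m=\mathcal Q\mathcal D_r+\mathcal R$ with $\mathcal R$ of order less than
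$m$. Every polynomial killed by $\mathcal D_r$ is killed by $\partial_x^m-\mathcal R$. So
the kernel has dimension at most $m$.

(b) There is a nonzero $\Lambda_2$-linear map $\MM\to\Lambda_2$. Its cokernel is
torsion, which gives the first claim. By coinduction there is a nonzero $\Lambda$-linear
map $\MM\to\Lambda$. If $\nu\ne0$ is in its image, then $d(\MM;r,0)\ge\dim\nu V_r$. The
group $\G_0$ has no nontrivial finite normal subgroup, so $\F_p[[\G_0]]$ is a prime ring
\cite[Theorem A]{AB}, and hence so is $\Lambda$. By Goldie's theorem some finite sum
$c=\sum b_i\nu b_i'$ is not a zero divisor. Then $\Lambda/c\Lambda$ is torsion, so
$\dim cV_r=2r+O(1)$ by (a). Therefore $\dim\nu V_r\to\infty$.
\end{proof}

\subsection{Modular symbols}

From now on $M$ is prime to $p$, $S$ is the set of primes dividing $Mp$, and
$\mathcal F$ is the set of newforms of all weights $2r+2\ge2$ whose level divides some
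$Mp^n$. For $M'\mid M$ put
$$\HH_{M'}=(\operatorname{Div}^0\mathbb P^1(\Q)\otimes\Lambda)_{\Gamma_0(M')},\qquad\HH=\HH_M .$$
By Manin's theorem these right $\Lambda$-modules are finitely generated. All Hecke
operators away from $p$ act $\Lambda$-linearly. The space
$\HH_{M'}\otimes_{\Lambda_n}V_r$ is a space of modular symbols. If $\pi_f$ is the
representation of $PGL_2(\Af)$ attached to $f$, then by Eichler--Shimura
\begin{equation}\label{es}
\HH_{M'}\otimes_{\Lambda_n}V_r\otimes\C=\bigoplus_{f\text{ of weight }2r+2}
\bigl(\pi_f^{U_0(M')\G_n}\bigr)^{\oplus2}\ \oplus\ \mathrm{Eis}.
\end{equation}
The dimension of $\mathrm{Eis}$ is at most the number of cusps, which is $O(p^{2n})$.

Let $\TT$ be the closure of the $\Z_p$-span of the $T_m$, $(m,Mp)=1$, in the compact
ring $\prod_{M'}\operatorname{End}_\Lambda\HH_{M'}$. Each $f\in\mathcal F$ gives a
continuous character $t\mapsto t(f)$ with $T_m(f)=a_m(f)m^{-r}$. We call $f$ a
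{\bf zero} of an ideal $I\subset\TT$ if this character kills $I$. By (\ref{es}),
$d(\HH/I\HH;r,n)$ counts the zeros of weight $2r+2$ with multiplicity, up to $O(p^{2n})$.

Put $f^S=\sum_{(m,Mp)=1}a_m(f)q^m$ and $F_f=\theta^{-r-1}f^S$. This is a $p$-adic
modular form of weight zero, that is, a function on the ordinary locus of $X_0(M^3)$.

\begin{lem}\label{dual}
Let $\ell$ be a linear functional on the span of the $F_f$ which takes values in $\Z_p$
on series with coefficients in $\Z_p$. Then there is $t\in\TT$ with $t(f)=\ell(F_f)$ for
all $f\in\mathcal F$.
\end{lem}

\begin{proof}
Take a finite Galois-stable subset of $\mathcal F$. The series with coefficients in
$\Z_p$ in the corresponding span form a saturated submodule of $\Z_p[[q]]$ of finite
rank. On it, $\ell$ is therefore a finite sum $\sum c_ma_m$ with $c_m\in\Z_p$ and
$(m,Mp)=1$. So $\sum c_mm^{-1}T_m$ works for this subset. Conclude by compactness.
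\end{proof}

\section{Changing the prime}

\subsection{Heegner points as Hecke operators}

A {\bf pair} consists of coprime odd fundamental discriminants $D_1>0$ and $D_2<-3$, with
$D_1=1$ allowed, whose characters take the value $1$ on $S$. Let $\chi$ be its genus
character. Let $x$ run over the Heegner points of discriminant $D_1D_2$ and one
orientation on $X_0(M^3)$. They are ordinary, and $\sum\chi(x)x$ is defined over $\Q_p$.
By the $q$-expansion principle and Lemma \ref{dual}, there is $\LL_{D_1,D_2}\in\TT$ with
$$\LL_{D_1,D_2}(f)=\sum_x\chi(x)F_f(x).$$
If $f$ has weight two, let $P_{D_1,D_2}$ be the $f$-component of
$\sum\chi(x)(x-\infty)$ at the level of $f$. Proposition \ref{two} gives
\begin{equation}\label{log}
\LL_{D_1,D_2}(f)=\prod_{\ell\in S}L_\ell(f,1)^{-1}\cdot\log_fP_{D_1,D_2}.
\end{equation}

\begin{lem}\label{unit}
Let $M=1$ and $(p,D_2)=(2,-7)$, $(3,-11)$, $(5,-19)$ or $(7,-19)$. Then
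$\LL_{1,D_2}(f)$ is a unit for every $f\in\mathcal F$.
\end{lem}

\begin{proof}
For $p\le7$ there is no odd irreducible two-dimensional representation modulo $p$
unramified outside $p$, by Serre's conjecture in level one \cite{Kh}. So
$T_\ell(f)\equiv\ell^i+\ell^{1-i}$ for some $i$, and
$F_f\equiv\sum_{p\nmid ab}a^{i-1}b^{-i}q^{ab}$. Recall that $\tau(m)\equiv m\sigma_1(m)$
modulo $30$ and $\tau(m)\equiv m\sigma_3(m)$ modulo $7$. Hence $F_f\equiv\Delta$, except
for the following series:
\begin{align*}
\textstyle\sum m^3\sigma_1(m)q^m&\equiv\Delta+3\Delta^2&&\pmod 5,\\
\textstyle\sum m^2\sigma_1(m)q^m&\equiv\Delta+\Delta^2&&\pmod 7,\\
\textstyle\sum m^5\sigma_1(m)q^m&\equiv\Delta+\Delta^2+5\Delta^3+3\Delta^4&&\pmod 7.
\end{align*}
These identities follow on differentiating $E_2\equiv E_{p+1}$ with Ramanujan's
equations and using $E_{p-1}\equiv1$. Now $\Delta\equiv1/j$ for $p\le5$, and
$\Delta\equiv1/(j+1)$ for $p=7$. There is a single Heegner point, with $j=-15^3$,
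$-32^3$ or $-96^3$. At this point $\Delta\equiv1$ for $p=2,3$, and $\Delta\equiv4$ for
$p=5,7$. The three polynomials take the values $2$, $6$ and $2$.
\end{proof}

\begin{lem}\label{id}
For every pair and every $f\in\mathcal F$ of weight $2r+2$,
$$\LL_{D_1,D_2}(f)^2\,L(f,r+1)=\LL_{1,D_2}(f)^2\,\sqrt{D_1}\,L(f\otimes\chi_{D_1},r+1).$$
\end{lem}

\begin{proof}
First let $r=0$. If the root number is $-1$, both $L$-values vanish. Suppose it is $1$.
By \cite[Theorem I.6.3]{GZ}, the height of $P_{D_1,D_2}$ is
$c\sqrt{D_1}L(f\otimes\chi_{D_1},1)L'(f\otimes\chi_{D_2},1)$, with $c\ne0$ independent of
$D_1$. If the derivative vanishes, so do $P_{D_1,D_2}$ and $P_{1,D_2}$. If not, then by
(F2) both points are real multiples of a generator of the line on which Galois acts by
$\chi_{D_2}$. On that line $\log_f^2$ is proportional to the height. Now use (\ref{log}).

For general $r$, and $D\in\{1,D_1\}$, put
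$$\varepsilon_D=\sum_{a\bmod D}\chi_D(a)\,\{a/D,\infty\}\otimes\begin{pmatrix}1&a/D\\0&1\end{pmatrix}\in\HH .$$
Choose a prime $\ell\notin S$ and put
$\varepsilon=6(T_\ell-\ell-1)(\LL_{D_1,D_2}^2\varepsilon_1-\LL_{1,D_2}^2\varepsilon_{D_1})$.

Let $A\subset\G_0$ be the diagonal torus. The coinvariants of $A\G_n$ on $\HH$ are the
weight two modular symbols for $\Gamma_0(Mp^n)\cap\Gamma^0(p^n)$. Choose the $a$
divisible by $p^n$ and conjugate this group to $\Gamma_0(Mp^{2n})$. As $\chi_D(p)=1$,
$\varepsilon_D$ becomes $\sum\chi_D(a)\{a/D,\infty\}$. Its boundary is a multiple of
$(0)-(\infty)$, which is killed by $T_\ell-\ell-1$, and it is invariant under complex
conjugation. For a newform $g$ of weight two, its period on $g(dz)$ is a constant times
$d^{-1}\sqrt D\,L(g\otimes\chi_D,1)$, because $\chi_D(d)=1$. Torsion in the symbols is
killed by $6$. So the case $r=0$ shows that $\varepsilon$ vanishes in the coinvariants of
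$A\G_n$, for every $n$.

Now tensor an element of $\HH$ with $x^r\in V_r$ and integrate against $f$. This
functional is continuous and $A$-invariant. Modulo any power of $p$ it factors through
the coinvariants of some $A\G_n$, so it kills $\varepsilon$. Its value on
$\varepsilon_D$ is a nonzero constant times $\sqrt D\,L(f\otimes\chi_D,r+1)$, and
$T_\ell(f)\ne\ell+1$ by Deligne's bound.
\end{proof}

\subsection{The induction}

Let $I\subset\TT$ be generated by all $\LL_{1,D_2}$, and $J$ by all $\LL_{D_1,D_2}$.

\begin{prop}\label{tors}
For all $M$ and $p\nmid M$, the module $\HH/I\HH$ is torsion.
\end{prop}

\begin{proof}
For $f$ of weight two, (F1) gives a pair for which the analytic ranks of the two twists
add up to one. Then $\LL_{D_1,D_2}(f)\ne0$ by \cite{GZ}, (F2), (F3) and (\ref{log}). So
$J$ has no zeros of weight two, and $\HH/J\HH$ is torsion by Lemma \ref{iw}(b).

Let $A(N)$ be the statement that the number of newforms of level dividing $N$, weight
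$2r+2$ and root number $1$ with $L(f,r+1)=0$ is bounded in $r$.

{\em If $\HH/I\HH$ is torsion, then $A(Mp^n)$ holds for every $n$.} By Lemma
\ref{iw}(a), all but boundedly many $f$ of each weight have $\LL_{1,D_2}(f)\ne0$ for
some $D_2$. If the root number is $1$, choose $D_1$ by (F1) with
$L(f\otimes\chi_{D_1},r+1)\ne0$. Lemma \ref{id} gives $L(f,r+1)\ne0$.

{\em If $A(M)$ holds, then $\HH/I\HH$ is torsion.} Otherwise take $M'\mid M$ minimal
such that $\HH_{M'}/I\HH_{M'}$ is not torsion. For some sign $\epsilon$, its largest
quotient $\MM$ on which the Fricke involution $w_{M'}$ acts by $\epsilon$ is not torsion.
So $d(\MM;r,0)\to\infty$. By Lemma \ref{iw}(a), the forms of smaller level and the zeros
of $J$ contribute a bounded amount, and so do the Eisenstein series. The remaining $f$
are new of level $M'$, and are zeros of $I$ but not of $J$. By Lemma \ref{id} they have
$L(f,r+1)=0$. Their root number is $(-1)^{r+1}\epsilon$, which is $1$ for every second
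$r$. This contradicts $A(M)$.

Lemma \ref{unit} and the first implication give $A(1)$. (It also follows from Jin's
theorem \cite{Ji} that these central values never vanish.) The two implications give
$A(M)\Rightarrow A(Mp^n)$ for every prime $p\nmid M$. So $A(N)$ holds for all $N$, and
the second implication finishes the proof.
\end{proof}

\section{Transfer to Shimura curves}

For $D_0>1$ there are no $q$-expansions, and $\PP_K(\pi)$ is not visibly a functional of
$F_f$. We compare it with Hida's Rankin--Selberg $L$-function \cite{Hi}, which is one.
This feature of Hida's construction is also exploited in \cite{Lo}. Assume $D_0\mid M$,
and let $K$ be as in Section 4.

\begin{prop}\label{rs}
There is $t_K\in\TT$ such that, for every $f\in\mathcal F$ which corresponds to an
admissible $\pi$, we have $t_K(f)\ne0$ if and only if $\PP_K(\pi)\ne0$.
\end{prop}

\begin{proof}
Let $h$ be the class number of $K$, and let $j$ run over the multiples of a sufficiently
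divisible even integer $w$. Put $\chi_j(\mathfrak a)=(\alpha/\bar\alpha)^{j/h}$, where
$\mathfrak a^h=(\alpha)$. This unramified Hecke character is trivial at the nonsplit
primes. For $\mathfrak a$ prime to $p$, $\chi_j(\mathfrak a)$ is an Iwasawa function of
$j$ with value $1$ at $j=0$. For one prime $\mathfrak p\mid p$, $\chi_j(\mathfrak p)$ has
valuation $j$.

For functions of large $j$, write $\approx$ if their quotient is
$a(j)\,b(\chi_j(\mathfrak p))$. Here $a$ is a quotient of Iwasawa functions with no zero
or pole at $0$, and $b$ is a nonzero rational function. Both may depend on $\pi$. The
symbols $c_1(j),c_2(j)$ denote nonzero numbers which do {\em not} depend on $\pi$. Put
$$L^*_\pi(j)=\Gamma(j-r)\,\Gamma(j+r+1)\,L(f/K,\chi_j,r+1).$$

{\em Step 1: the Shimura curve.} Represent the points $x\in\Sigma$ by ideals
$\mathfrak a_x$ prime to $S$, and transport one Serre--Tate coordinate to all of them.
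Put
$$P_\pi(j)=\sum_{x\in\Sigma}\chi_j(\mathfrak a_x)^{\pm1}\int_{\Z_p^\times}a^{j-r-1}d\mu_x(a),$$
with the sign which makes the terms independent of the representatives. This is an
Iwasawa function, and $P_\pi(0)=\PP_K(\pi)$.

At a CM point, $\theta$ agrees with the Maass--Shimura operator $\delta$
\cite{Ka,Br,LZZ}. So for $j>r$, $P_\pi(j)$ is the $j$-th power of a ratio of periods
times the toric period of $\delta^{j-r-1}\phi^\flat$. Replacing $\phi^\flat$ by $\phi$
changes it by a Laurent polynomial in $\chi_j(\mathfrak p)$. Apply Waldspurger's formula
\cite{W2}, \cite[Theorem 1.4]{YZZ2} to $\phi_j=\delta^{j-r-1}\phi$. At $\infty$ and at
the nonsplit primes, the toric integral of the normalised matrix coefficient is a
nonzero constant. At a split prime, $\phi$ is new and $\chi_j$ is unramified, so the
integral is a nonzero constant times the local $L$-factor. Hence the squared absolute
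value of the period is a constant times $\|\phi_j\|^2L(f/K,\chi_j,r+1)$. Also
$\|\phi_j\|^2$ is a constant times $(4\pi)^{-2j}\Gamma(j-r)\Gamma(j+r+1)$.

By the uniqueness of the local vectors, the translate of $\bar\phi_j$ by the element
$\iota$ of Section 4.3 is a multiple of the translate of $\phi_j$ by a fixed element of
$T(\Af)$. The multiple is a constant times a function of $j$ alone. So the period and
its complex conjugate differ by such a factor and by a value $\chi_j(\mathfrak b)$, with
$\mathfrak b$ independent of $j$. Altogether
\begin{equation}\label{sideB}
P_\pi(j)^2\approx c_1(j)\,L^*_\pi(j).
\end{equation}

{\em Step 2: the modular curve.} Put $M_1=M^3|d_K|$. The forms
$g_j=\sum_{\mathfrak p\nmid\mathfrak a}\chi_j(\mathfrak a)(N\mathfrak a)^jq^{N\mathfrak a}$,
of weight $2j+1$, make up an ordinary family of tame level $|d_K|$. Let $E$ be the
Eisenstein series of weight one with $m$-th coefficient $\sum\chi_K(d)$, summed over
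$d\mid m$ prime to $M_1p$. For $F$ in the span of the $F_f$, take the ordinary
projection of $\theta^j(F|w_{M_1})\cdot E$. Apply Hida's twisted trace to tame level
$|d_K|$ and take the coefficient of $g_j$. Ordinary families form a finite module over
the weight algebra \cite{Wi}. So after multiplication by a fixed nonzero Iwasawa
function, the result is an Iwasawa function $R_F(j)$. It is linear in $F$, and integral
if $F$ is.

Let $F=F_f$, let $j>r$, and let $f^S$ have level dividing $M^3p^n$. By \cite{Hi},
$R_F(j)$ is $\approx$ a number independent of $f$ times the Petersson product of
$\delta^{j-r-1}(f^S|w_{p^n})\cdot E|w_{M_1p^n}$ with the conjugate form of $g_j$. The
series $E|w_{M_1p^n}$ is a multiple of the Eisenstein series attached to the cusp
$\infty$, so the product unfolds. With $k=2r+2$ and $u=j-r-1$, the archimedean integral
is $(4\pi)^{-2j}$ times
$$\sum_{i=0}^u(-1)^{u-i}\binom ui\frac{\Gamma(k+u)\Gamma(k+u+i)}{\Gamma(k+i)}
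=u!\,\Gamma(k+u)=\Gamma(j-r)\Gamma(j+r+1).$$
It multiplies the value at $s=j+r+1$ of $\sum a_m(g_j)a_m(f^S|w_{p^n})m^{-s}$. Since
$g_j$ is a $\Up$-eigenform, this value is $\approx L(f/K,\chi_j,r+1)$ with the Euler
factors at $S$ removed. By Deligne's bound, those at $\ell\ne p$ have no zero or pole at
$j=0$. Hence
\begin{equation}\label{sideA}
R_{F_f}(j)\approx c_2(j)\,L^*_\pi(j).
\end{equation}

{\em Step 3: comparison.} By (\ref{sideB}) and (\ref{sideA}), $P_\pi$ vanishes
identically if and only if $R_{F_f}$ does. For two forms $f,f'$ where this does not
happen,
$$\frac{R_{F_f}(j)\,P_{\pi'}(j)^2}{P_\pi(j)^2\,R_{F_{f'}}(j)}=a(j)\,b(\chi_j(\mathfrak p)).$$
Take $j=wp^i$ with $i\to\infty$. The left side has valuation $\nu i+O(1)$, where $\nu$ is
its order at $j=0$. The right side has valuation $ewp^i+O(1)$, where $e$ is the order of
$b$ at $0$. So $e=\nu=0$. Thus $\nu_0=\ord_0R_{F_f}-2\ord_0P_\pi$ does not depend on $f$.

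If $\PP_K(\pi)=0$ for all $\pi$, take $t_K=0$. Otherwise $\nu_0\ge0$, and
$\PP_K(\pi)\ne0$ exactly when the $\nu_0$-th Taylor coefficient of $R_{F_f}$ is nonzero.
A nonzero multiple of this coefficient satisfies the hypothesis of Lemma \ref{dual}.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
Call $\pi$ exceptional if $\epsilon(\pi)=-1$ and $y_\pi=0$. By Proposition \ref{mod} we
must bound the sum of $\dim\pi^U$ over the exceptional $\pi$.

In case (iii), take $M=1$ and $K=\Q(\sqrt{D_2})$ as in Lemma \ref{unit}. Every $\pi$ is
admissible, and $\PP_K(\pi)$ is a nonzero multiple of $\LL_{1,D_2}(f)$. By Proposition
\ref{crit} no $\pi$ is exceptional.

For (i) and (ii), fix $U^p$. Choose $M$, divisible by $D_0$, so that every $\pi$ with
$U^p$-fixed vectors comes from $\mathcal F$. The dimensions of the spaces
$(\pi^p)^{U^p}$ are bounded. If $\epsilon(\pi)=-1$, a nonzero Fourier coefficient of
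$\Theta_\pi$ gives a functional on $\pi$ invariant under a torus. So there are quadratic
fields $K_\ell\subset B_\ell$, for $\ell\mid D_0$, such that $\pi_\ell$ has a
$K_\ell^\times$-fixed vector. There are finitely many choices of $(K_\ell)$ up to
conjugacy, and we treat each separately.

Let $\mathcal K$ be the set of imaginary quadratic fields with these completions which
split at the other primes of $S$. They all have the same admissible $\pi$. At the primes
dividing $D_0$, admissibility confines $\pi_f$ to a finite Galois-stable set of discrete
series representations. Let $\mathfrak j$ be their common annihilator in the Hecke
algebra of level $U_0(M)$ at these primes, and put
$$\MM=\HH\Big/\Bigl(\mathfrak j\HH+\sum_{K\in\mathcal K}t_K\HH\Bigr).$$
By (\ref{es}) and Proposition \ref{rs}, the newforms which contribute to $d(\MM;r,n)$
are the admissible ones with $\PP_K(\pi)=0$ for all $K\in\mathcal K$.

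Let $f$ be such a form, of weight two. By the theorem of Tunnell and Saito
\cite[Theorem 1.3]{YZZ2}, $f$ and $f\otimes\chi_K$ have opposite root numbers. If $f$
had analytic rank at most one, (F1) and Proposition \ref{two} would give
$K\in\mathcal K$ with $\PP_K(\pi)\ne0$. So its analytic rank is at least two. By
\cite{GZ} and (\ref{log}), $f$ is then a zero of $I$. Proposition \ref{tors} gives
$d(\MM;0,n)=O(p^{2n})$, so $\MM$ is torsion by Lemma \ref{iw}(b).

By Proposition \ref{crit}, every exceptional admissible $\pi$ contributes to $\MM$.
Summing over the choices of $(K_\ell)$, Lemma \ref{iw}(a) gives
\begin{equation}\label{count}
\sum_{\pi\ \text{exceptional}}\dim\pi_p^{\G_n}\le C\,r\,p^{2n},
\end{equation}
where $\pi$ has weight $2r+2$ and $U^p$-fixed vectors. It also shows that the sum is
bounded in $r$ for fixed $n$. Every $U$ contains some $U^p\G_n$, so this proves (i) and
the second bound in (ii).

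Suppose finally that $\pi_p$ has conductor $p^c$ with $c\le2n$ and $n\ge1$. In the
Kirillov model, $1_{\Z_p^\times}$ is fixed by $U_0(p^{2n})$. Its translates by the upper
unipotent matrices with entry in $p^{-n}\Z_p$ are fixed by one conjugate of $\G_n$, and
they span the functions on $(\Z/p^n)^\times$. So $\dim\pi_p^{\G_n}\ge p^n/2$. By
(\ref{count}), there are $O(rp^{c/2})$ exceptional $\pi$ with conductor $p^c$ at $p$.
Each has $\dim\pi_p^{U_0(p^n)}=n-c+1$ for $n\ge c$. Summing over $c\le n$ gives the
first bound in (ii).
\end{proof}

\subsection{Example: the curves $X_0(p^n)$}

Let $B=M_2(\Q)$. The cycle $Z_{D,\rho}$ is the sum of the CM cycles of the vectors
$\left(\begin{smallmatrix}b&2c\\-2Na&-b\end{smallmatrix}\right)$. Here $[Na,b,c]$ runs over
the positive and negative definite forms of discriminant $D$ with $b\equiv\rho\bmod 2N$,
modulo $\Gamma_0(N)$.

\begin{proof}[Proof of Corollary \ref{cor}]
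We have (a)$\Rightarrow$(b)$\Rightarrow$(c) by Section 2.2, and (d)$\Rightarrow$(a) by
\cite{Du}. Proposition \ref{mod}, whose proof applies equally to $Q/4N$, shows that the
$\AJ(Z_{D,\rho})$ are the coefficients of a Jacobi cusp form $\Phi_N$ of weight $r+2$ and
index $N$. Let $J'_N$ be the space of scalar forms obtained from it by linear
functionals. For (c)$\Rightarrow$(d) we must show that $J'_N$ is the whole space of cusp
forms.

By \cite{SZ}, the Jacobi newforms of index $N$ correspond, with multiplicity one, to the
newforms $f$ of level $N$ and root number $-1$. The $f$-component of $\Phi_N$ has the
Hecke eigenvalues of $f$. Its coefficient at the discriminant of Lemma \ref{unit} is
nonzero, by the proof of Proposition \ref{crit} and because the invariant functional does
not vanish on the new vector. So $J'_N$ contains the newforms. The oldforms come from
newforms of smaller index through the operators $\mathsf U_p$ and $\mathsf V_p$ of
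\cite{EZ}. It remains to show that these operators preserve the spaces $J'$.

Let $\alpha$ denote the natural projections between consecutive levels. We claim that
\begin{equation}\label{old}
\Phi_N|\mathsf V_p=\alpha_*\Phi_{Np}+p^r\,\alpha^*\Phi_{N/p}|\mathsf U_p,
\end{equation}
with the last term omitted if $N=1$. Let $D=\rho^2-4Npn$, and take a form
$[Na,\rho+2Ns,c]$ of discriminant $D$. The matrix
$\left(\begin{smallmatrix}s&c\\a&\rho+Ns\end{smallmatrix}\right)$ has determinant $-pn$.
Transform the form by an element of $\Gamma_0(N)$ with first column $(x,Ny)$. The result
is counted at level $Np$ exactly when $(x,y)$ lies in the kernel of this matrix modulo
$p$. Counting all lines in the kernel gives $Z_{D,\rho}+p^{r+1}Z_{D/p^2,\rho/p}$, which
is the coefficient on the left. If $p\mid N$, the line $x=0$ does not come from
$\Gamma_0(N)$. It lies in the kernel when $p$ divides $c$ and $\rho$, that is, when the
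form is $p$ times a form of level $N/p$. This proves (\ref{old}).

The Fricke involution multiplies each $\Phi_N$ by $(-1)^r$, so (\ref{old}) also holds
for the other degeneracy maps $\alpha'$. The map $\alpha^*-\alpha'^*$ is injective on
cusp forms, as one sees from $q$-expansions. Subtracting the two identities therefore
gives $J'_{N/p}|\mathsf U_p\subset J'_{Np}$. Then (\ref{old}) gives
$J'_N|\mathsf V_p\subset J'_{Np}$.
\end{proof}

\end{document}
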